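\documentclass{amsart}
\usepackage{amsmath,amssymb,combelow}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\BA}{\mathbb{A}} \nc{\BC}{\mathbb{C}} \nc{\BK}{\mathbb{K}} \nc{\BN}{\mathbb{N}}
\nc{\BP}{\mathbb{P}} \nc{\BQ}{\mathbb{Q}} \nc{\BZ}{\mathbb{Z}}
\nc{\CE}{\mathcal{E}} \nc{\CF}{\mathcal{F}} \nc{\CG}{\mathcal{G}} \nc{\CK}{\mathcal{K}}
\nc{\CL}{\mathcal{L}} \nc{\CM}{\mathcal{M}} \nc{\CN}{\mathcal{N}} \nc{\CO}{\mathcal{O}}
\nc{\CV}{\mathcal{V}} \nc{\CW}{\mathcal{W}} \nc{\fZ}{\mathfrak{Z}} \nc{\fM}{\mathfrak{M}}
\nc{\bB}{\mathbf{B}} \nc{\bC}{\mathbf{C}} \nc{\bL}{\mathbf{L}} \nc{\bU}{\mathbf{U}} \nc{\bW}{\mathbf{W}}
\nc{\tL}{\widetilde{\mathbf{L}}} \nc{\tU}{\widetilde{\mathbf{U}}}
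\nc{\sL}{\mathsf{L}} \nc{\sU}{\mathsf{U}}
\nc{\wb}{\wedge^\bullet} \nc{\Pic}{\operatorname{Pic}} \nc{\Perf}{\operatorname{Perf}}
\nc{\RG}{\mathrm{R}\Gamma} \nc{\RHom}{\operatorname{RHom}}

\begin{document}

\title{The AGT relations determine the Ext operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\cb{t} computed the commutation relations between the Ext operator and the deformed $W$--algebra on the $K$--theory of moduli spaces of stable sheaves, for smooth moduli spaces of equal rank. We extend these relations to every smooth projective surface and every pair of ranks. We also prove the converse: when the mass parameter is not 1, the relations determine the Ext operator up to a class pulled back from Picard varieties. On a regular surface, they determine it up to a scalar.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $S$ be a smooth projective surface over $\BC$ with an ample divisor $H$, and let $(r,c_1) \in \BN \times H^2(S,\BZ)$. We write:
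$$
\CM = \bigsqcup_{c \in \BZ} \CM_c
$$
where $\CM_c$ is the moduli space of slope stable sheaves of rank $r$ with Chern classes $c_1$ and $c_2 = c$. By Bogomolov's inequality, $\CM_c$ is empty for $c \ll 0$. In \cite{N AGT}, Negu\cb{t} studies the $K$--theory of $\CM$ under two hypotheses:

\begin{itemize}
\item Assumption A: $\gcd(r, c_1 \cdot H) = 1$;
\item Assumption S: $\omega_S \cong \CO_S$ or $c_1(\omega_S) \cdot H < 0$.
\end{itemize}

\noindent The first makes $\CM_c$ projective, and we keep it whenever we speak of operators. The second makes $\CM_c$ smooth, but it excludes all surfaces of general type. We drop it, and give $\CM$ its quasi-smooth derived structure (Subsection \ref{sub:flags}).

Fix a field $\BK$ of characteristic 0 and an element $t \in \BK \setminus \{0,1\}$, for instance $\BK = \BQ(t)$. Let $K_\CM$ be the sum over $c$ of the Grothendieck groups of coherent sheaves on $\CM_c$, tensored with $\BK$. For any surface, \cite{N W} defines operators and currents:
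$$
K_\CM \xrightarrow{W_{n,k}} K_{\CM \times S}, \qquad W_k(x) = \sum_{n \in \BZ} \frac {W_{n,k}}{x^n}
$$
which vanish for $k > r$. Under Assumption S, they satisfy the relations of the deformed $W$--algebra of type $\mathfrak{gl}_r$, by \cite[Theorem 4.15]{N Hecke}.

\subsection{} Let $\CM'$ be a second moduli space, with invariants $(r',c_1')$ and its own polarization. A \textbf{correspondence} is a collection of $K$--theory classes of perfect complexes on the spaces $\CM_c \times \CM'_{c'}$, or on $\CM_c \times \CM'_{c'} \times S$. It induces an operator from $K_{\CM'}$ to $K_\CM$, or to $K_{\CM \times S}$, where the target is completed with respect to $c$.

Let $m$ be $t$ times the class of a line bundle on $S$. In terms of the universal sheaves $\CF$ and $\CF'$, normalized as in Subsection \ref{sub:normalize}, put:
$$
\CE_m = \RG(S,m) - \RHom_S(\CF', \CF \otimes m), \qquad \delta(\CF) = \det \RG(S,\CF)
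$$
as well as $q = [\omega_S]$, $u = \det \CF$ and $u' = \det \CF'$.

\begin{definition}
Let $a \in \BZ$, and define $b$ by $a - b = r - r'$. The \textbf{Ext operator} of level $a$ is given by the correspondence:
\begin{equation}
\label{eqn:ext}
A = \wb \CE_m \cdot \frac {\delta(\CF)^b}{\delta(\CF')^a}
\end{equation}
We also define the following class on $\CM \times \CM' \times S$:
\begin{equation}
\label{eqn:gamma}
\gamma = (-1)^{r-r'} \, \frac {m^{r+b} \, u}{q^r \, u'}
\end{equation}
\end{definition}

\noindent The powers of $\delta$ are the Chern--Simons terms of gauge theory. For $a = b = 0$ we get the operator of \cite{N AGT}, which generalizes the rank 1 operators of \cite{CO, CNO}; our $t$ is the inverse of the parameter so denoted in \cite{N AGT}. The main theorem of \cite{N AGT} is a form of the AGT correspondence \cite{AGT}. It says that if $r = r'$, $a = 0$ and Assumptions A and S hold, then for all $k$:
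\begin{equation}
\label{eqn:negut}
A W_k(x) (1-x) = m^k W_k(x\gamma) A \left(1 - \frac x{q^k} \right)
\end{equation}

\subsection{} When $r \neq r'$, the two sides have different numbers of currents, so the currents cannot be matched one at a time. We compare instead the difference operators:
$$
\bW(x,y) = \sum_{k \geq 0} W_k(x) (-y)^{-k}, \qquad \text{where } yx = qxy \text{ and } W_0 = 1
$$

\begin{definition}
\label{def:intertwiner}
A correspondence $\Phi$ on $\CM \times \CM'$ is an \textbf{intertwiner} of level $a$ if there exist series:
$$
\bB = \Phi + (\text{positive powers of } x), \qquad \bC = - \Phi \, x y^a + (\text{non-positive powers of } x)
$$
of correspondences on $\CM \times \CM' \times S$, in which the coefficient of each power of $x$ is a Laurent polynomial in $y$, such that:
\begin{equation}
\label{eqn:intertwine}
\bB \cdot \bW(x,y) = \bW \left(x\gamma, \frac ym \right) \cdot \bC
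\end{equation}
\end{definition}

\begin{theorem}
\label{thm:relations}
For every surface $S$, all ranks $r,r'$ and every $a \in \BZ$, the Ext operator is an intertwiner of level $a$. The series $\bB$ and $\bC$ are unique, and they only involve the powers $y^j$ with:
$$
\min(b,0) \leq j \leq \max(a,0) \quad \text{for } \bB, \qquad a - \max(b,0) \leq j \leq \max(a,0) \quad \text{for } \bC
$$
In both series, the term with $j = \max(a,0)$ is $A$ if $a<0$, is $A(1-x)$ if $a = 0$, and is $-Axy^a$ if $a>0$.
\end{theorem}

\noindent We prove this identity for any two families of torsion-free sheaves, over the ring $\BZ[t^{\pm 1}, (1-t)^{-1}]$. In that form it requires neither stability nor Assumption A.

If $a = b = 0$, the theorem gives $\bB = \bC = A(1-x)$, so \eqref{eqn:negut} holds on every surface. More generally, if $a = 0$ and $r \geq r'$, then $\bC = A(1-x)$ and \eqref{eqn:intertwine} reads:
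$$
m^k W_k(x\gamma) A \left(1 - \frac x{q^k} \right) - A W_k(x)(1-x) = \sum_{j=1}^{\min(k,\,r-r')} B_j(x) W_{k-j} \left( \frac x{q^j} \right)
$$
where each $B_j(x)$ contains only positive powers of $x$. The equations with $k \leq r-r'$ express the $B_j(x)$ in terms of $A$ and the currents.

\subsection{} It is remarked in the introduction of \cite{N AGT} that \eqref{eqn:negut} does not suffice to determine $A$ on a general projective surface. The remedy proposed there is a larger algebra, as in \cite{FG}, containing operators that modify sheaves along curves. Our second result shows that for $t \neq 1$ and fixed first Chern classes, the only ambiguity comes from the determinant map:
$$
\det : \CM \times \CM' \longrightarrow \Pic^{c_1}(S) \times \Pic^{c_1'}(S)
$$

\begin{theorem}
\label{thm:unique}
Let $S$, $r$, $r'$ and $a$ be arbitrary, and let $\CM$ and $\CM'$ satisfy Assumption A. For every $K$--theory class $\psi$ on $\Pic^{c_1}(S) \times \Pic^{c_1'}(S)$, the correspondence:
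\begin{equation}
\label{eqn:solutions}
A \cdot {\det}^* \psi
\end{equation}
is an intertwiner of level $a$. Conversely, every intertwiner of level $a$ induces the same operator as some correspondence \eqref{eqn:solutions}. If $\CM$ and $\CM'$ are smooth, then it is equal to that correspondence.
\end{theorem}

\noindent A solution $\Phi$ of \eqref{eqn:negut} is an intertwiner with $\bB = \bC = \Phi(1-x)$. We thus obtain:

\begin{corollary}
\label{cor:unique}
Suppose that $H^1(S,\CO_S) = 0$, $r = r'$ and $a = 0$. Any correspondence which satisfies \eqref{eqn:negut} for all $k$ acts as a scalar multiple of the Ext operator.
\end{corollary}

\noindent This applies, in every rank, to del Pezzo surfaces, K3 surfaces and smooth surfaces in $\BP^3$. In Section \ref{sec:verma}, we obtain the analogous result for Verma modules of arbitrary ranks.

\subsection{} Let us compare with earlier work. In rank 1, the Ext operator was computed in \cite{CO, CNO}. For $S = \BA^2$ and equal ranks, it is characterized as a vertex operator in \cite{N AGT}; see also \cite{FOS, N q}. That uniqueness proof uses the fact that $K_\CM$ is generated by a vacuum vector, which is not available for a projective surface. On $\BA^2$, relations between the Ext operator and the degree $\pm 1$ generators of the affine Yangian or quantum toroidal algebra appear in \cite{BMZ, BFMZZ}. The paper \cite{BMZ} allows unequal ranks, and points out the difficulty of matching $W$--currents in that case. Hecke operators on the homology of moduli spaces for general surfaces are studied in \cite{MMSV}.

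Our proof of Theorem \ref{thm:relations} starts from two ingredients of \cite{N AGT, N W}: the triangular factorization of $\bW$, and the behavior of $\CE_m$ under modifications. We write $\bB$ and $\bC$ as rational functions of $y$ and show that their poles cancel, a mechanism familiar from Nekrasov's $qq$--characters \cite{Nek}.

To prove Theorem \ref{thm:unique}, we first use Jiang's projectivization formula \cite{J1} to show that $\Phi/A$ does not change when a sheaf is modified at a point. We then show that two families with the same determinant can be joined by a line of extensions, after enough modifications. For individual sheaves, this idea comes from the proofs of irreducibility of $\CM_c$ for large $c$ (see \cite{GL, OG} and \cite[Chapter 9]{HL}). Thus the relations at large $c$ are what determine $\Phi$ at small $c$.

We do not address uniqueness at $t = 1$. We neither use nor prove the quadratic relations among the $W_{n,k}$ outside Assumption S.

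\section{Families of sheaves}
\label{sec:families}

\subsection{} In Sections \ref{sec:families} and \ref{sec:relations}, $\BK$ may be any commutative ring in which $t$ and $1-t$ are units. A \textbf{base} is a quasi-projective derived scheme $T$ over $\BC$. We write $K(T) = K_0(\Perf T) \otimes \BK$, and all fiber products and zero loci are derived.

For a vector bundle $\CV$, put $\wb(z\CV) = \sum_k (-z)^k [\wedge^k \CV]$, and extend this multiplicatively to perfect complexes $\CG$. We write $\wb(z/\CG)$ for $\wb(z\CG^\vee)$, so that:
\begin{equation}
\label{eqn:dual}
\wb \left( \frac z{\CG} \right) = \frac {(-z)^{\operatorname{rank} \CG}}{\det \CG} \wb \left( \frac {\CG}z \right)
\end{equation}
Classes of rank 0 are nilpotent. Hence $\wb(z\CG)$ is a unit of $K(T)[z^{\pm 1}, (z-1)^{-1}]$, and $\wb(t\CG)$ is a unit of $K(T)$. In particular, the class \eqref{eqn:ext} is defined and invertible.

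Our operators will have coefficients in the ring:
\begin{equation}
\label{eqn:ring}
K(T) \left[ y^{\pm 1}, (y-1)^{-1}, (y-t)^{-1} \right]
\end{equation}
By partial fractions, it is free over $K(T)$ on the $y^j$ ($j \in \BZ$) and the negative powers of $y-1$ and $y-t$. We write $F \equiv_1 G$ if $F-G$ has no pole at $y = 1$, and define $\equiv_t$ likewise. An element with no pole at either point is a Laurent polynomial. Since $q$ is unipotent, the substitution $y \mapsto qy$ respects all these notions.

\subsection{} Let $\CG = [\CW \to \CV]$ be a complex of vector bundles on $T$ in degrees $-1$ and $0$; we may assume that $\CV$ has positive rank. Let $\CN$ be the tautological quotient line bundle on $\BP(\CV)$. The projectivization:
$$
\rho : \BP(\CG) \longrightarrow T
$$
is the zero locus of $\CW \to \CN$ in $\BP(\CV)$. The map $\rho$ is proper and quasi-smooth, so $\rho_*$ preserves perfect complexes and commutes with base change.

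\begin{lemma}
\label{lem:residue}
If $w(z) \in K(T)[z^{\pm 1}, (z-\tau)^{-1}]$, where $\tau$ is $t$ or $t^{-1}$, then:
$$
\rho_* \left( \frac {w(\CN)}{1 - \CN/y} \right) \equiv_1 \frac {w(y)}{\wb(\CG/y)}
$$
\end{lemma}

\begin{proof}
Let $v(z) = w(z) \wb(\CW/z)$. By the Koszul resolution, the left-hand side is the push-forward of $v(\CN)/(1-\CN/y)$ from $\BP(\CV)$. As $v(z) - v(y)$ is divisible by $z-y$, we may replace $v(\CN)$ by $v(y)$ without changing the polar part at $y = 1$. Finally, $\sum_{k \geq 0} \CN^k y^{-k}$ pushes forward to $\sum_{k \geq 0} [S^k \CV] y^{-k} = 1/\wb(\CV/y)$.
\end{proof}

The scheme $\BP(\CG^\vee[1])$ parameterizes line subbundles $\CK \subset \CW$ which map to zero in $\CV$. Let $\CV_0 = \ker(\CV \to \CN)$. The \textbf{incidence scheme} $I(\CG) \subset \BP(\CV) \times_T \BP(\CW^\vee)$ is the zero locus of the differential of $\CG$, regarded as a section of the vector bundle $\mathcal{H}om(\CW,\CV)/\mathcal{H}om(\CW/\CK, \CV_0)$. Its two projections:
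\begin{equation}
\label{eqn:incidence}
\BP(\CG) \xleftarrow{\ \pi_+ \ } I(\CG) \xrightarrow{\ \pi_- \ } \BP(\CG^\vee[1])
\end{equation}
are the projectivizations of $[\CV_0^\vee \to \CW^\vee]$ and $[\CW/\CK \to \CV]$, respectively.

Suppose that $\CG$ has rank $r \geq 0$. The projectivization formula of \cite{J1} (see also \cite{J2}, and \cite{JL} for the classical case) states that the functors $\pi_{+*}\pi_-^*$ and $\CN^j \otimes \rho^*$ below are fully faithful, and give a semiorthogonal decomposition:
\begin{equation}
\label{eqn:sod}
\Perf \BP(\CG) = \Big\langle \pi_{+*}\pi_-^* \Perf \BP(\CG^\vee[1]), \ \CN \otimes \rho^* \Perf T, \ \dots, \ \CN^r \otimes \rho^* \Perf T \Big\rangle
\end{equation}

\begin{lemma}
\label{lem:detect}
Let $\CG$ have rank $r \geq 0$, and let $\eta \in K(\BP(\CG))$. If $\rho_*(\CN^j \eta) = 0$ and $\pi_{-*}\pi_+^*(\CN^j \eta) = 0$ for all $j \in \BZ$, then $\eta = 0$.
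\end{lemma}

\begin{proof}
Up to a shift, the dualizing complex of $\pi_+$ is a power of $\CN$ times a line bundle pulled back along $\pi_-$. Therefore $\eta$ is killed by the right adjoints of all the embeddings in \eqref{eqn:sod}. Decompose $\eta$ according to \eqref{eqn:sod} and apply these adjoints, starting with the last. By semiorthogonality, each component vanishes in turn.
\end{proof}

\subsection{}
\label{sub:flags}
Consider the derived stack of torsion-free sheaves on $S$ with invariants $(r,c_1)$, with its determinant map to the derived Picard stack \cite{STV}. Let $\fM$ be its base change to the classical Picard stack. The obstruction spaces of $\fM$ are the trace-free parts of $\operatorname{Ext}^2(\CF,\CF)$. The stable locus of $\fM$ is a $\mathbb{G}_m$--gerbe over a derived scheme, which is our $\CM$. Under Assumption S, this is the usual smooth moduli space.

A \textbf{family} $\CF$ over $T$ is a map $T \to \fM$. Given $s : T \to S$, let $\CO_s$ be the structure sheaf of its graph, and let $\CF_s$ be the derived restriction of $\CF$ to the graph. It is a two-term complex of rank $r$. A \textbf{modification} $\CF_0 \subset \CF_1$ at $s$ is an exact triangle:
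\begin{equation}
\label{eqn:modification}
\CF_0 \longrightarrow \CF_1 \longrightarrow \CL \otimes \CO_s
\end{equation}
where $\CF_0$, $\CF_1$ are families and $\CL$ is a line bundle on $T$. The two families have the same determinant, and one is stable if and only if the other is. Let $\fZ_1$ be the stack of modifications. Given $(\CF_1,s)$, it is $\BP(\CF_{1,s})$, with $\CN = \CL$. Given $(\CF_0,s)$, it is $\BP(\CF_{0,s}^\vee[1])$, with $\CK = q\CL$. See \cite{N Univ}, and \cite{J1} for derived bases.

We recall the stacks $\fZ_n^\bullet$ of \cite{N W}. They parameterize flags $\CF_0 \subset \dots \subset \CF_n$ of modifications at a single point $s$, with line bundles $\CL_i = \CF_i/\CF_{i-1}$. We have $\fZ_0^\bullet = \fM \times S$ and $\fZ_1^\bullet = \fZ_1$. Given $(\CF_1,s)$, the stack $\fZ_2^\bullet$ is $I(\CF_{1,s})$. In general, $\fZ_n^\bullet$ is the fiber product of $n-1$ copies of $\fZ_2^\bullet$ over copies of $\fZ_1$. We will use three properties.

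\begin{itemize}
\item[(Z1)] The map $\fZ_n^\bullet \to \fZ_{n-1}^\bullet$ which forgets $\CF_0$ is the projectivization of a two-term complex of class $\CF_{1,s} + q\CL_2$, with $\CN = \CL_1$.
\item[(Z2)] The map $\fZ_n^\bullet \to \fZ_{n-1}^\bullet$ which forgets $\CF_n$ is the projectivization of a two-term complex of class $-q\CF_{n-1,s}^\vee + q\CL_{n-1}^{-1}$, with $\CN = \CL_n^{-1}$.
\item[(Z3)] Let $0<i<n$. Pushing a class forward from $\fZ_i^\bullet \times_{\fM \times S} \fZ_{n-i}^\bullet$ to either end of the flag is the same as restricting it to $\fZ_n^\bullet$, multiplying by $1 - q\CL_{i+1}/\CL_i$, and pushing forward from there.
\end{itemize}

\noindent For $n = 1$, the second summand in (Z1) and (Z2) is omitted. These two properties restate the description of the maps \eqref{eqn:incidence}. Property (Z3) is excess intersection. Indeed, write $\CF_{i,s} = [\CW \to \CV]$. The fiber product imposes the vanishing of $q\CL_{i+1} \to \CV$, while $\fZ_n^\bullet$ imposes the vanishing of its factorization through $\CV_0 = \ker(\CV \to \CL_i)$. The first Koszul complex is an extension of the second by its twist by $q\CL_{i+1}\CL_i^{-1}[1]$.

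\subsection{}
\label{sub:kernels}
A \textbf{kernel} $\Theta$ assigns a class $\Theta(\CF,\CF') \in K(T)$ to every base $T$ with families $\CF : T \to \fM$, $\CF' : T \to \fM'$ and a map $s : T \to S$, compatibly with pull-back. We also allow values in the ring \eqref{eqn:ring}. Formula \eqref{eqn:ext} defines a kernel independent of $s$. We view $m$, $q$, $u = \det \CF_s$, $u' = \det \CF'_s$ and $\gamma$ as kernels too. Everything below applies equally to kernels defined only on stable families.

For a Laurent polynomial $\phi(z_1,\dots,z_n)$, we define an operator $\sL[\phi]$, which acts on kernels from either side:
\begin{align*}
(\sL[\phi] \, \Theta)(\CF,\CF') &= \int_{\CF = \CF_0 \subset \dots \subset \CF_n} \phi(\CL_1,\dots,\CL_n) \, \Theta(\CF_n,\CF') \\
(\Theta \, \sL[\phi])(\CF,\CF') &= \int_{\CF'_0 \subset \dots \subset \CF'_n = \CF'} \phi(\CL_1,\dots,\CL_n) \, \Theta(\CF,\CF'_0)
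\end{align*}
Here $\int$ is the push-forward to $T$ from the indicated base change of $\fZ_n^\bullet$. Similarly:
\begin{align*}
(\sU[\phi] \, \Theta)(\CF,\CF') &= \int_{\CF_0 \subset \dots \subset \CF_n = \CF} \phi(\CL_1,\dots,\CL_n) \prod_{i=1}^n \kappa(\CL_i) \, \Theta(\CF_0,\CF') \\
(\Theta \, \sU[\phi])(\CF,\CF') &= \int_{\CF' = \CF'_0 \subset \dots \subset \CF'_n} \phi(\CL_1,\dots,\CL_n) \prod_{i=1}^n \kappa'(\CL_i) \, \Theta(\CF,\CF'_n)
\end{align*}
where $\kappa(z) = u(-qz)^{-r}$ and $\kappa'(z) = u'(-qz)^{-r'}$. Finally, $E(y)$ multiplies by $\wb(\CF_s/y)$ when it acts from the left, and by $\wb(\CF'_s/y)$ when it acts from the right.

Left and right actions commute, by base change. The classes $m$, $q$, $\gamma$ commute with all these operators. Property (Z3) says that:
\begin{equation}
\label{eqn:star}
\sL[\phi] \, \sL[\phi'] = \sL[\phi * \phi'], \qquad \sU[\phi'] \, \sU[\phi] = \sU[\phi * \phi']
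\end{equation}
where:
$$
\phi * \phi' = \phi(z_1,\dots,z_i) \left(1 - \frac {qz_{i+1}}{z_i} \right) \phi'(z_{i+1},\dots,z_n)
$$

\subsection{}
\label{sub:currents}
The same definitions apply to the following functions of $z_1,\dots,z_n$:
$$
\sigma_n(y) = \frac 1{1 - y/z_n}, \qquad \bar\sigma_n(y) = \frac {q^{n-1} z_n}{y/q - z_1}
$$
We set $\sigma_0 = \bar\sigma_0 = 1$. For $n \geq 1$ and $z_i = \CL_i$, these functions vanish at $y = \infty$ and have their only pole at $y = 1$. Put $L_n(y) = \sL[\sigma_n(y)]$ and $\bar L_n(y) = \sL[\bar\sigma_n(y)]$, and define $U_n(y)$ and $\bar U_n(y)$ in the same way. Recalling that $yx = qxy$, let:
$$
\bL = \sum_{n \geq 0} x^n L_n(y), \qquad \bU = \sum_{n \geq 0} U_n(y) x^{-n}
$$
The currents of \cite{N W, N AGT} are defined by expanding the following product at $y = \infty$:
\begin{equation}
\label{eqn:leu}
\bW(x,y) = \bL \cdot E(y) \cdot \bU
\end{equation}
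(Our $U_n(y)$ is $q^{-n}$ times the one in \cite{N AGT}, and our $y$ is the symbol $yD_x$ used there.)

Over a given base, flags with prescribed $\CF_0$ exist only for bounded $n$, because $\CF_n \subset \CF_0^{\vee\vee}$ on every fiber. Hence any series of kernels in $x^{\pm 1}$ may be multiplied by $\bL^{\pm 1}$ on the left and by $\bU^{\pm 1}$ on the right. We will multiply by $\bL^{\pm 1}$ on the right only series whose powers of $x$ are bounded below, and by $\bU^{\pm 1}$ on the left only series whose powers are bounded above. Thus, over each base, every coefficient of a power of $x$ in our products is a finite sum.

\begin{lemma}
\label{lem:inverse}
We have $\bL^{-1} = \sum_{n \geq 0} \bar L_n(y) x^n$ and $\bU^{-1} = \sum_{n \geq 0} x^{-n} \bar U_n(y)$.
\end{lemma}

\begin{proof}
Multiply the first series by $\bL$ on the left, and the second by $\bU$ on the right. By \eqref{eqn:star}, both claims reduce to:
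$$
\sum_{i+j = n} \sigma_i(q^j y) * \bar\sigma_j(q^j y) = 0 \qquad \text{for } n \geq 1
$$
where $\sigma_0 = \bar\sigma_0$ is the unit for $*$. Put $v_i = z_n/(q^{i-n}z_i - y)$. The summand with $i = 0$ is $-v_1$, the one with $i = n$ is $v_n$, and those with $0<i<n$ are $v_i - v_{i+1}$.
\end{proof}

\subsection{}
\label{sub:normalize}
Let us relate kernels to correspondences, assuming that $\BQ \subset \BK$ and that Assumption A holds. A map $T \to \CM$ determines a family only up to a line bundle on $T$. To remove this ambiguity, fix a point $o \in S$. The class $\lambda = \det \CF|_{T \times \{o\}}$ has a unique unipotent $r$--th root, and we use $\CF \otimes \lambda^{-1/r}$ in place of $\CF$ in all formulas. Thus $\CF_s$ and the $\CL_i$ are multiplied by $\lambda^{-1/r}$, while $u$ is multiplied by $\lambda^{-1}$ and $\delta(\CF)$ by $\lambda^{-\chi(\CF)/r}$. We do the same for $\CF'$.

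All the sheaves of a flag have the same $\lambda$. So this formal twist is compatible with each of our formulas, and the proofs may be read with or without it. The same is true of any choice of universal sheaves compatible with $\fZ_1$, as required in \cite{N AGT}.

With this convention, a correspondence is the same as a kernel on stable families which is unchanged when the families are twisted by line bundles on $T$. By base change, the actions of Subsection \ref{sub:kernels} are compositions of correspondences relative to $S$, which are denoted by $|_\Delta$ in \cite{N AGT}. Definition \ref{def:intertwiner} makes sense for any kernel $\Phi$ independent of $s$, and we use it in this generality.

\section{Computing the relations}
\label{sec:relations}

\subsection{} Consider the kernels:
$$
e(y) = \wb \left( \frac {m\CF_s}y \right), \quad e'(y) = \wb \left( \frac {\CF'_s}y \right), \quad f(y) = y^a \frac {e(qy)}{e'(y)}, \quad g(y) = y^{-a} \frac {e'(y)}{e(y)}
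$$
Square brackets will enclose a pointwise product of kernels, formed before any operator is applied. For modifications $\CF'_0 \subset \CF'_1$ and $\CF_0 \subset \CF_1$, with line bundle $\CL$, we have:
\begin{align}
A(\CF,\CF'_0) &= A(\CF,\CF'_1) \cdot \CL^a \, e(q\CL) \label{eqn:vary right} \\
A(\CF_0,\CF') &= A(\CF_1,\CF') \cdot \CL^{-b} \wb \left( \frac {m\CL}{\CF'_s} \right) \label{eqn:vary left}
\end{align}
As in \cite{N AGT}, these follow from \eqref{eqn:modification} and the equalities:
$$
\RHom(\CO_s,\CF) = \frac {\CF_s}q, \qquad \RHom(\CF',\CO_s) = (\CF'_s)^\vee, \qquad \delta(\CF_1) = \CL \cdot \delta(\CF_0)
$$
in $K$--theory, the first of which is duality for the graph of $s$.

\begin{lemma}
\label{lem:poles}
For all $n \geq 1$, we have:
\begin{align}
\gamma \, L_n(y/m) \, A &\equiv_t L_{n-1}(qy/m) \, [Af(y)] \label{eqn:pole 1} \\
A \, \bar L_n(qy) &\equiv_1 [Af(y)] \, \bar L_{n-1}(y) \label{eqn:pole 2} \\
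\bar U_n(qy/m) \, A &\equiv_t \gamma \, \bar U_{n-1}(y/m) \, [Ag(y)] \label{eqn:pole 3} \\
A \, U_n(y) &\equiv_1 q^a \, [Ag(qy)] \, U_{n-1}(qy) \label{eqn:pole 4}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho^{\mathrm{top}}$ and $\rho^{\mathrm{bot}}$ be the maps $\fZ_n^\bullet \to \fZ_{n-1}^\bullet$ which forget $\CF_n$ and $\CF_0$. Let $w$ be as in Lemma \ref{lem:residue}, with coefficients pulled back from the shorter flag. That lemma and (Z1) give:
\begin{equation}
\label{eqn:bot}
\rho^{\mathrm{bot}}_* \Big( w(\CL_1) \, \bar\sigma_n(qy) \Big) \equiv_1 \frac {w(y)}{\wb(\CF_{1,s}/y)} \, \bar\sigma_{n-1}(y)
\end{equation}
Indeed, $\bar\sigma_n(qy) = q^{n-1} \CL_n y^{-1}/(1 - \CL_1/y)$. For $n \geq 2$, the summand $q\CL_2$ in (Z1) turns this factor into $q^{n-1}\CL_n/(y - q\CL_2)$, which is $\bar\sigma_{n-1}(y)$ for the shorter flag. For $n = 1$, the numerator $\CL_1/y$ becomes 1. In the same way, (Z2) and Lemma \ref{lem:residue}, with $z$ and $y$ inverted, give:
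\begin{equation}
\label{eqn:top}
\rho^{\mathrm{top}}_* \Big( w(\CL_n) \, \sigma_n(y) \Big) \equiv_1 w(y) \wb \left( \frac {qy}{\CF_{n-1,s}} \right) \sigma_{n-1}(qy)
\end{equation}
Substituting $y/m$ for $y$ turns $\equiv_1$ into $\equiv_t$.

On the left-hand side of each of \eqref{eqn:pole 1}--\eqref{eqn:pole 4}, the kernel $A$ is evaluated at the free end of a flag. We use \eqref{eqn:vary right} or \eqref{eqn:vary left} to move it to the adjacent sheaf, and we push forward along the map which forgets the free end. The four cases are as follows. In each one, $f$ and $g$ are evaluated at the adjacent sheaf, and we use \eqref{eqn:dual}, \eqref{eqn:gamma} and $a - b = r - r'$.

For \eqref{eqn:pole 1}, apply \eqref{eqn:top} at $y/m$ with $w(z) = z^b/\wb(mz/\CF'_s)$. The resulting factor is:
$$
\left( \frac ym \right)^b \frac {(-qy)^r (m^r u)^{-1} \, e(qy)}{(-y)^{r'} (u')^{-1} \, e'(y)} = \gamma^{-1} f(y)
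$$

For \eqref{eqn:pole 2}, apply \eqref{eqn:bot} with $w(z) = z^a e(qz)$. The factor is $y^a e(qy)/e'(y) = f(y)$.

For \eqref{eqn:pole 3}, apply \eqref{eqn:bot} at $y/m$ with $w(z) = \kappa(z) z^{-b} \wb(mz/\CF'_s)$. The factor is:
$$
\frac {m^r u}{(-qy)^r} \left( \frac my \right)^b \frac {(-y)^{r'} \, e'(y)}{u' \, e(y)} = \gamma \, g(y)
$$

For \eqref{eqn:pole 4}, apply \eqref{eqn:top} with $w(z) = \kappa'(z) z^{-a}/e(qz)$. The factor is $y^{-a} e'(qy)/e(qy) = q^a g(qy)$.

Pushing forward from the shorter flag to $T$ gives the four right-hand sides.
\end{proof}

\subsection{} Let $\tL$ and $\tU$ be obtained from $\bL$ and $\bU$ by the substitution $(x,y) \mapsto (x\gamma, y/m)$. For any kernel $\Phi$, define:
\begin{equation}
\label{eqn:b and c}
\bB_\Phi = \tL \, \Big[ \Phi \big(1 - x f(y)\big) \Big] \, \bL^{-1}, \qquad \bC_\Phi = \tU^{-1} \Big[ \Phi \big(g(y) - x\big) y^a \Big] \, \bU
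\end{equation}

\begin{proposition}
\label{prop:criterion}
A kernel $\Phi$ independent of $s$ is an intertwiner of level $a$ if and only if the coefficients of $\bB_\Phi$ and $\bC_\Phi$ are Laurent polynomials in $y$. In that case, the series of Definition \ref{def:intertwiner} are $\bB = \bB_\Phi$ and $\bC = \bC_\Phi$.
\end{proposition}

\begin{proof}
By \eqref{eqn:leu}, relation \eqref{eqn:intertwine} is equivalent to:
\begin{equation}
\label{eqn:middle}
\tL^{-1} \, \bB \, \bL \, E(y) = E(y/m) \, \tU \, \bC \, \bU^{-1}
\end{equation}
This may be read in the ring \eqref{eqn:ring}, on which expansion at $y = \infty$ is injective. Suppose that $\bB$ and $\bC$ are as in Definition \ref{def:intertwiner}. The left-hand side of \eqref{eqn:middle} is $[\Phi e'(y)]$ plus positive powers of $x$. The right-hand side is $-[\Phi e(y)] xy^a$ plus non-positive powers of $x$. Hence they are equal if and only if both are equal to:
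$$
\Big[ \Phi \big( e'(y) - e(y) x y^a \big) \Big] = \Big[ \Phi \big(1 - xf(y)\big) e'(y) \Big] = \Big[ \Phi \, e(y) \big(g(y) - x\big) y^a \Big]
$$
This means that $\bB = \bB_\Phi$ and $\bC = \bC_\Phi$. Conversely, $\bB_\Phi$ and $\bC_\Phi$ always satisfy \eqref{eqn:middle}, and have the required leading terms in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
Using Lemma \ref{lem:inverse} and $yx = qxy$, we compute:
\begin{align*}
\tL \, [A(1 - xf(y))] &= A + \sum_{n \geq 1} \gamma^{n-1} x^n \Big( \gamma L_n(y/m) A - L_{n-1}(qy/m) [Af(y)] \Big) \\
[A(1 - xf(y))] \, \bL^{-1} &= A + \sum_{n \geq 1} \Big( A \bar L_n(y) - [Af(y/q)] \bar L_{n-1}(y/q) \Big) x^n
\end{align*}
By \eqref{eqn:pole 1}, the first series has no pole at $y = t$. Multiplying it by $\bL^{-1}$ cannot create one, so $\bB_A$ has no pole at $y = t$. By \eqref{eqn:pole 2}, the second series has no pole at $y = 1$. Multiplying it by $\tL$ cannot create one, so $\bB_A$ has no pole at $y = 1$ either. Similarly:
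\begin{align*}
\tU^{-1} [A(g(y) - x)] &= -Ax + \sum_{n \geq 1} \frac {x^{1-n}}{\gamma^n} \Big( \gamma \bar U_{n-1}(y/m) [Ag(y)] - \bar U_n(qy/m) A \Big) \\
[A(g(y) - x)y^a] \, \bU &= -Axy^a + \sum_{n \geq 1} \frac {y^a}{q^a} \Big( q^a [Ag(y)] U_{n-1}(y) - A U_n(y/q) \Big) x^{1-n}
\end{align*}
so \eqref{eqn:pole 3} and \eqref{eqn:pole 4} show that $\bC_A$ has no pole at $y = t$ or $y = 1$. By Proposition \ref{prop:criterion}, $A$ is an intertwiner, and the series $\bB$ and $\bC$ are unique.

It remains to bound the degrees. The outer factors in \eqref{eqn:b and c} are regular at $y = 0$, and are $1 + O(y^{-1})$ at $y = \infty$. Moreover:
\begin{align*}
&f(y) = y^a \big(1 + O(y^{-1})\big), & &g(y) = y^{-a} \big(1 + O(y^{-1})\big) & &\text{at } y = \infty \\
&f(y) = O(y^b), & &g(y) = O(y^{-b}) & &\text{at } y = 0
\end{align*}
Inserting these estimates in \eqref{eqn:b and c} gives the stated ranges of $j$ and the top terms.
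\end{proof}

\section{Characterizing the Ext operator}
\label{sec:unique}

\subsection{} In this section, $\BK$ is a field of characteristic 0 and kernels are defined on stable families. Call a kernel $\Psi$, independent of $s$, \textbf{invariant} if:
\begin{equation}
\label{eqn:invariant}
\Psi(\CF_0,\CF') = \Psi(\CF_1,\CF') \qquad \text{and} \qquad \Psi(\CF,\CF'_0) = \Psi(\CF,\CF'_1)
\end{equation}
for all modifications $\CF_0 \subset \CF_1$ and $\CF'_0 \subset \CF'_1$ over all bases. We will show that an intertwiner is $A$ times an invariant kernel, and then classify invariant kernels.

For the first step we need a vanishing criterion. Fix $c \in \BZ$. Let $\xi$ assign a class $\xi(\CF_0 \subset \CF_1) \in K(T)$ to every modification of stable families with $c_2(\CF_0) = c$, compatibly with pull-back. It may depend on one more family as a parameter. For a Laurent polynomial $\phi(z_1,\dots,z_n)$ over $\BZ[q^{\pm 1}]$, put:
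$$
\langle \phi \rangle = \int_{\CF_0 \subset \dots \subset \CF_n} \phi(\CL_1,\dots,\CL_n) \, \xi(\CF_0 \subset \CF_1)
$$
where the point $s$ and the stable family $\CF_n$, with $c_2(\CF_n) = c-n$, are given.

\begin{lemma}
\label{lem:vanish}
Suppose that for each $n \geq 1$ there is a Laurent monomial $\mu_n$ in $z_1,\dots,z_n$ such that $\langle \mu_n z_1^j \rangle = 0$ for all $j \geq 0$, over all bases. Then $\xi = 0$.
\end{lemma}

\begin{proof}
We first show that $\langle \phi \rangle = 0$ for all $\phi$, by induction on $n$. Since $\CL_1$ is unipotent, the hypothesis holds for all $j \in \BZ$. The monomials $\mu_n z_1^j$ span all Laurent polynomials modulo the ideal generated by the $1 - qz_{i+1}/z_i$. This ideal is spanned by products $\phi * \phi'$, where $\phi$ has fewer than $n$ variables. By (Z3), $\langle \phi * \phi' \rangle$ is a push-forward of a multiple of $\langle \phi \rangle$, so it vanishes by induction.

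Now let $\xi_n[\phi]$ be the push-forward of $\phi(\CL_1,\dots,\CL_n) \xi$ along the map $\fZ_n^\bullet \to \fZ_1$ which remembers only $\CF_{n-1} \subset \CF_n$. We show that $\xi_n[\phi] = 0$ for all $\phi$, by descending induction on $n$. For large $n$ there are no stable sheaves with $c_2 = c-n$, so there is nothing to prove.

For the induction step, take $(\CF_n,s)$ over $T$, and let $\eta$ be the value of $\xi_n[\phi]$ on the universal modification over $\BP(\CF_{n,s})$. By the definition of $\fZ_{n+1}^\bullet$ and base change:
$$
\rho_*(\CN^j \eta) = \langle \phi z_n^j \rangle = 0, \qquad \pi_{-*}\pi_+^*(\CN^j \eta) = \xi_{n+1}[\phi z_n^j] = 0
$$
for all $j \in \BZ$. Lemma \ref{lem:detect} gives $\eta = 0$. Every modification is pulled back from a universal one, so $\xi_n[\phi] = 0$. Finally, $\xi = \xi_1[1]$.
\end{proof}

\begin{proposition}
\label{prop:invariant}
If $\Phi$ is an intertwiner of level $a$, then the pointwise quotient $\Psi = \Phi/A$ is invariant.
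\end{proposition}

\begin{proof}
Define the degree of a pair of families to be the sum of their second Chern classes. We prove \eqref{eqn:invariant} by induction on the degree $N$ of the pair on the left-hand side. For $N \ll 0$ there are no such pairs.

Let $n \geq 1$, and let $(\CF,\CF')$ be a pair of degree $N-n$ over $T$, together with a map $s : T \to S$. By Theorem \ref{thm:relations} and Proposition \ref{prop:criterion}, the coefficient of $x^n$ in:
\begin{equation}
\label{eqn:difference}
\bB_\Phi(\CF,\CF') - \Psi(\CF,\CF') \cdot \bB_A(\CF,\CF')
\end{equation}
is a Laurent polynomial in $y$. By \eqref{eqn:b and c}, this coefficient is a sum of integrals over pairs of flags:
$$
\CF = \CF_0 \subset \dots \subset \CF_i, \qquad \CF'_0 \subset \dots \subset \CF'_j = \CF', \qquad i + j \in \{n-1,n\}
$$
and each integrand contains the factor $\Psi(\CF_i,\CF'_0) - \Psi(\CF,\CF')$. If $j < n$, then all pairs of sheaves taken from these flags have degree less than $N$, so this factor is zero by induction. Only the term with $i = 0$ and $j = n$ remains. In that term, $\Psi(\CF,\CF') = \Psi(\CF,\CF'_1)$, again by induction. Thus the coefficient in question is:
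$$
\int_{\CF'_0 \subset \dots \subset \CF'_n = \CF'} \bar\sigma_n(y) \, \xi, \qquad \text{where} \quad \xi = A(\CF,\CF'_0) \Big( \Psi(\CF,\CF'_0) - \Psi(\CF,\CF'_1) \Big)
$$
This Laurent polynomial is regular at $y = 0$ and vanishes at $y = \infty$, so it is zero. Expanding at $y = \infty$ gives $\langle z_n z_1^k \rangle = 0$ for all $k \geq 0$. This holds for every $n$, so $\xi = 0$ by Lemma \ref{lem:vanish}. As $A$ is invertible, we obtain the second equality of \eqref{eqn:invariant} in degree $N$.

For the first equality, replace $\bB$ by $\bC$ in \eqref{eqn:difference}, and take the coefficient of $x^{1-n}$. The flags now consist of $i$ subsheaves of $\CF$ and $j$ oversheaves of $\CF'$, with $i+j \in \{n-1,n\}$. Only the term with $i = n$ survives. Up to an invertible monomial, it is:
$$
\int_{\CF_0 \subset \dots \subset \CF_n = \CF} \frac {\bar\sigma_n(qy/m)}{(\CL_1 \cdots \CL_n)^r} \, A(\CF_0,\CF') \Big( \Psi(\CF_0,\CF') - \Psi(\CF_1,\CF') \Big)
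$$
It vanishes for the same reason, and Lemma \ref{lem:vanish} applies with $\mu_n = z_n (z_1 \cdots z_n)^{-r}$.
\end{proof}

\begin{proposition}
\label{prop:det}
Let $\Psi$ be invariant, and let $T$ be a smooth connected quasi-projective variety. If $\CF$, $\CG$, $\CF'$ are stable families over $T$, where $\CF$ and $\CG$ have invariants $(r,c_1)$ and $\det \CF \cong \det \CG$ on $T \times S$, then:
$$
\Psi(\CF,\CF') = \Psi(\CG,\CF')
$$
The same holds in the second variable.
\end{proposition}

\begin{proof}
Let $h : \widetilde{T} \to T$ be projective, surjective and generically finite, with $\widetilde{T}$ smooth. Then $h_*h^*$ is multiplication by the class $h_*1$, which has positive rank and is therefore a unit. So $h^*$ is injective on $K$--theory, and we are free to replace $T$ by $\widetilde{T}$.

\medskip
\noindent \emph{Step 1.} Let $\CO(1)$ be very ample on $T \times S$, and let $\CV = \CO(-k)^{\oplus (r-1)}$ with $k \gg 0$. We construct exact sequences:
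\begin{equation}
\label{eqn:extensions}
0 \to \CV \to \CF \to \mathcal{I}_Y \otimes D \to 0, \qquad 0 \to \CV \to \CG \to \mathcal{I}_Z \otimes D \to 0
\end{equation}
where $D = \det \CF \otimes (\det \CV)^{-1}$, and $Y, Z \subset T \times S$ are finite and flat over $T$. A flat family of torsion-free sheaves of rank 1 is the product of its determinant with such an ideal sheaf. This settles the case $r = 1$. For $r \geq 2$, it is enough to find a map $\CV \to \CF$ which is injective with torsion-free cokernel on every fiber $\{p\} \times S$, and likewise for $\CG$.

Let $\ell = \dim T + 1$. For large $k$, there is a finite-dimensional space $\Lambda$ of maps $\CV \to \CF$ which realizes arbitrary values at any $\ell$ distinct points of $T \times S$. Consider the variety of tuples:
$$
(\varphi, p, s_1, \dots, s_\ell) \in \Lambda \times T \times S^\ell
$$
such that the $s_i$ are distinct, and at each point $(p,s_i)$ the sheaf $\CF$ is locally free and $\varphi$ has rank less than $r-1$. The $r \times (r-1)$ matrices of non-maximal rank have codimension 2, so this variety has dimension $\dim \Lambda + \dim T$. Its fiber over a general $\varphi$ thus has dimension less than $\ell$. If $\varphi$ dropped rank along a curve in some $\{p\} \times S$, that fiber would have dimension at least $\ell$.

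Hence, on every fiber, a general $\varphi$ is injective and its cokernel is locally free away from finitely many points. The cokernel has depth at least 1 at those points, because $\CV$ has depth 2 and $\CF$ has depth at least 1 there. It is therefore torsion-free.

\medskip
\noindent \emph{Step 2.} We reduce to the case $Y = Z$. Over the algebraic closure of the function field of $T$, choose a finite subscheme $X$ of the surface which contains $Y$ and $Z$. Also choose chains of subschemes from $Y$ to $X$ and from $Z$ to $X$, with the length growing by 1 at each step. These are defined over a finite extension of the function field. Hilbert schemes of points are projective, and containment is a closed condition. So, after replacing $T$ by a suitable $\widetilde{T}$, the chains extend to chains of subschemes flat over $T$.

Each successive quotient of ideal sheaves is then flat of length 1, hence a line bundle on the graph of a map $T \to S$. Taking preimages in \eqref{eqn:extensions}, we get chains of modifications of $\CF$ and $\CG$. They end at two stable families, both of which are extensions of $\mathcal{I}_X \otimes D$ by $\CV$. Since $\Psi$ is invariant, we may replace $\CF$ and $\CG$ by these families.

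\medskip
\noindent \emph{Step 3.} Let $\epsilon_0, \epsilon_1 \in \operatorname{Ext}^1(\mathcal{I}_X \otimes D, \CV)$ be the classes of $\CF$ and $\CG$. The class $(1-v)\epsilon_0 + v\epsilon_1$ defines a family $\mathcal{H}$ over $T \times \BA^1$, where $v$ is the coordinate on $\BA^1$. Its stable locus is an open subset $O$ containing $T \times \{0,1\}$. As $T$ is smooth, homotopy invariance and localization show that the composition:
$$
K(T) \longrightarrow K(T \times \BA^1) \longrightarrow K(O)
$$
is surjective. Thus $\Psi(\mathcal{H}|_O,\CF')$ is pulled back from $T$, and its restrictions to $T \times \{0\}$ and $T \times \{1\}$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Modifications preserve determinants, so multiplication by $\det^*\psi$ commutes with all our operators. By Theorem \ref{thm:relations}, the correspondences \eqref{eqn:solutions} are therefore intertwiners.

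Conversely, let $\Phi$ be an intertwiner. By Proposition \ref{prop:invariant}, the correspondence $\Psi = \Phi/A$ is invariant. We may assume that there exist sheaves $G \in \CM$ and $G' \in \CM'$. Put $P = \Pic^{c_1}(S) \times \Pic^{c_1'}(S)$ and $J = \Pic^0(S) \times \Pic^0(S)$, and consider:
$$
\iota : J \longrightarrow \CM \times \CM', \qquad (L,L') \mapsto (G \otimes L, G' \otimes L')
$$
The map $\nu = \det \circ \, \iota : J \to P$ is a translate of multiplication by $(r,r')$, so it is finite, \'etale and surjective. Define:
$$
\psi = \frac {\nu_* \iota^* \Psi}{\deg \nu}
$$

Let $h : T \to \CM \times \CM'$ be any map from a smooth projective variety. The \'etale cover $T \times_P J$ of $T$ has two maps to $\CM \times \CM'$, given by $h$ and by $\iota$. The corresponding families have the same determinants, up to line bundles on the base.

These line bundles acquire $rr'$--th roots on a further smooth generically finite cover. Indeed, each is a ratio of very ample line bundles, and $\CO(1)$ acquires a root under the endomorphism of projective space that raises the coordinates to the power $rr'$. Twisting by powers of these roots makes the determinants equal, and does not change the maps to $\CM \times \CM'$. Proposition \ref{prop:det}, applied in each variable, shows that the two pull-backs of $\Psi$ agree on this cover, hence on $T \times_P J$. Pushing forward to $T$, we find:
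$$
h^* \Psi = h^* {\det}^* \psi, \qquad \text{and so} \qquad h^*(\Phi - A \cdot {\det}^*\psi) = 0
$$

If $\CM$ and $\CM'$ are smooth, let $T$ run over the components of $\CM \times \CM'$. This gives $\Phi = A \cdot \det^*\psi$. In general, d\'evissage and resolution of singularities show that the classes $h_*\CO_T$ span the Grothendieck group of coherent sheaves on $\CM_c \times \CM'_{c'}$. By the projection formula, $\Phi - A \cdot \det^*\psi$ annihilates this group, so it induces the zero operator.
\end{proof}

\section{Verma modules of different ranks}
\label{sec:verma}

\subsection{} Finally, let $S = \BA^2$, and let $\CM$ and $\CM'$ be the moduli spaces of sheaves on $\BP^2$ of ranks $r$ and $r'$, framed along the line $\infty$. We work equivariantly for the torus with characters $q_1, q_2, u_1,\dots,u_r, u'_1,\dots,u'_{r'}$, where $q = q_1q_2$. We take $m$ to be one more variable, and extend scalars to the field of rational functions in all of these. By \cite[Theorem 3.12]{N q}, $K_\CM$ and $K_{\CM'}$ are the universal Verma modules of the deformed $W$--algebras of types $\mathfrak{gl}_r$ and $\mathfrak{gl}_{r'}$. By localization, every linear map between them is a correspondence. Define $A$ by \eqref{eqn:ext}, with:
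$$
\CE_m = -m \RHom(\CF', \CF(-\infty)), \qquad \delta(\CF) = \det \RG(\CF(-\infty))
$$

\begin{theorem}
\label{thm:verma}
For all $r$, $r'$ and $a$, the intertwiners of level $a$ between these Verma modules form a one-dimensional space, spanned by $A$. The bounds of Theorem \ref{thm:relations} hold for $A$.
\end{theorem}

\begin{proof}
We use bases with a torus action and equivariant families, and take $s$ to be the origin. Properties (Z1)--(Z3) and formulas \eqref{eqn:vary right}--\eqref{eqn:vary left} are unchanged. The decomposition \eqref{eqn:sod} holds equivariantly, since \cite{J1} proves it over any stack.

On fixed loci, the weights of $\CF'_s$ and of the line bundles of its flags lie in $\Sigma' = \bigcup_j u'_j q_1^{\BZ} q_2^{\BZ}$. The corresponding weights for $\CF$, multiplied by $m$, lie in $\Sigma = \bigcup_i m u_i q_1^{\BZ} q_2^{\BZ}$. These two sets are disjoint and stable under multiplication by $q$. So the proofs of Lemma \ref{lem:residue} and of Section \ref{sec:relations} apply, with poles in $\Sigma'$ and $\Sigma$ in place of poles at $1$ and $t$. Hence $A$ is an intertwiner, with the stated bounds.

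Every weight of $\CE_m$ involves $m$, so $A$ is invertible. If $\Phi$ is any intertwiner, the proof of Proposition \ref{prop:invariant} shows that $\Phi/A$ is invariant. A fixed point of $\CM$ or $\CM'$ is a direct sum of monomial ideals, so it is joined to the trivial bundle by a chain of equivariant modifications. Thus $\Phi/A$ has the same restriction to all fixed points, and is a scalar.
\end{proof}

\end{document}
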